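\documentclass[11pt]{amsart}

\newcommand{\OO}{\mathcal O}
\newcommand{\F}{{\mathbf F}}
\newcommand{\NN}{\mathbf N}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\Ker}{\operatorname{Ker}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Digit Principle by Carrying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conrad's digit principle turns an orthonormal basis of linear
functions on the integers of a local field into an orthonormal basis
of all continuous functions. We give a short, self-contained proof,
which applies one elementary lemma twice. It uses neither Serre's
criterion for orthonormal bases nor a filtration adapted to the basis.
As a result, the kernel hypothesis in the subfield form of the
principle can be dropped, and the field of values need not be
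discretely valued.
\end{abstract}

\maketitle

\section{Introduction}

Many of the standard bases for continuous functions in characteristic
$p$ consist of products of linear functions, with exponents read off
from the digits of an integer.

The oldest example is due to Carlitz. Over the finite field $\F_q$, put
$$
E_j(x) := \prod_{h \in \F_q[T],\ \deg h < j} \frac{x-h}{T^j-h},
\qquad
{\mathcal E}_i := E_0^{c_0}E_1^{c_1}E_2^{c_2}\cdots,
$$
where $\deg 0 = -\infty$ and $c_0,c_1,\dots$ are the base $q$ digits of
$i$. Wagner \cite{wagner} proved that the ${\mathcal E}_i$ are an
orthonormal basis of the continuous functions
$\F_q[[T]] \to \F_q((T))$, and that the $E_j$ are one for the
$\F_q$-linear functions among them. Conrad \cite[Theorem 1]{conrad}
discovered that the first statement follows from the second, and that
the same is true with any orthonormal basis of linear functions in
place of the $E_j$. This is the \emph{digit principle}.

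Conrad's proof passes to residual spaces by a criterion of Serre
\cite[Lemme I]{serre}. The kernels of the reduced basis vectors then
present the domain as an inverse limit of finite vector spaces. The
problem is solved on each of these, and Serre's criterion is used
again to return to the Banach space. Functions that are linear only
over a subfield need a further argument and a hypothesis on the
kernels \cite[Theorem 2]{conrad}. The later treatments known to us
also work with residual spaces. Goss \cite{goss} follows Conrad's
proof and keeps the kernel hypothesis. Hu and Kim
\cite[Lemma 2.6]{hukim} treat the Carlitz basis by reduction and
successive lifting, and reach larger fields of values by completed
tensor products.

Our theme is that spanning is easier to prove in the Banach space
itself. The $q$th power of a linear function is linear, so whenever an
exponent reaches $q$ we can ``carry,'' exchanging $q$ linear factors
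for one. Hence the closed span of the digit products contains every
polynomial in linear functions, and so it is the whole space.
Orthonormality comes from this same spanning statement, applied on a
finite subspace of the domain which has exactly as many points as
there are products to consider.

Several ingredients are taken from \cite{conrad}. Conrad uses the
polynomial (\ref{indicator}) below, which he draws from the proof of
the Chevalley--Warning theorem in \cite{cia}, and he deduces
independence from spanning by counting dimensions. In his Theorem 2 he
also lowers exponents by the linearity of Frobenius, for reduced
functions on a finite quotient. We make two changes: we carry
\emph{before} reducing, and we count on a finite \emph{subspace}
instead of a finite quotient. These remove both uses of Serre's
criterion, the identification of the residual spaces, the inverse
limit of quotients by kernels, and the separate proof for subfields.
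The density argument is in the spirit of Kaplansky's Stone--Weierstrass
theorem \cite{kaplansky}, but neither that theorem nor any other cited
result is used in the proof.

We fix some notation. For a nonarchimedean local field $K$, let $\OO$
be its valuation ring, $\mm$ the maximal ideal, and $\F = \OO/\mm$ the
residue field, of size $q$. The letter $L$ denotes a field complete for
a nonarchimedean absolute value, \emph{possibly the trivial one}. For a
compact space $Z$, the continuous functions $Z \to L$ form a Banach
algebra $C(Z,L)$ under the sup-norm. If $Z$ is finite and discrete we
also call it $\Maps(Z,L)$. Results in \cite{conrad} are numbered as in
the arXiv version.

\section{Background}

A sequence $\{e_j\}$ in an $L$-Banach space $E$ is an
\emph{orthonormal basis} when $(a_j) \mapsto \sum a_je_j$ is an
isometry from the space of null sequences in $L$, with the sup-norm,
onto $E$. The finitely supported sequences are dense among the null
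sequences, and an isometric image of a complete space is closed. So
the definition amounts to two conditions:
\begin{itemize}
\item[(a)] the $L$-span of the $e_j$ is dense in $E$;
\item[(b)] $\|\sum a_je_j\| = \max |a_j|$ for all finite sums with
$a_j \in L$.
\end{itemize}
When $L$ is trivially valued, $C(Z,L)$ is discrete, and an orthonormal
basis of a subspace is a basis in the algebraic sense.

Suppose $L$ contains the finite field $\F_r$. Let $V$ be a product of
finitely or countably many copies of $\F_r$, with the product topology
and with coordinate functions $x_0,x_1,\dots$. The continuous
$\F_r$-linear functions form a closed subspace $\Hom_{\F_r}(V,L)$ of
$C(V,L)$. It contains the $x_k$, and it is stable under
$\ell \mapsto \ell^r$, because the $r$th power map on $L$ is additive
and fixes $\F_r$.

\medskip
\noindent
{\bf Example.}
If $K$ has positive characteristic, then $\OO \cong \F[[T]]$. Let
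$\F_r$ be any subfield of $\F$. Writing each coefficient of a power
series in a fixed $\F_r$-basis of $\F$ identifies $\OO$ with
$\F_r^{\NN}$ as a topological $\F_r$-vector space. So we may take
$V = \OO$ and $L = K$.
\medskip

The \emph{$r$-digit products} of a sequence of functions
$e_0,e_1,\dots$ are
$$
f_i := e_0^{c_0}e_1^{c_1}\cdots e_{n-1}^{c_{n-1}},
\qquad
i = c_0 + c_1r + \dots + c_{n-1}r^{n-1}, \quad 0 \leq c_j < r.
$$
These are the products in which each index $j$ is used fewer than $r$
times, including the empty product $f_0 = 1$. A finite sequence
$e_0,\dots,e_{n-1}$ has the $r^n$ digit products $f_0,\dots,f_{r^n-1}$.

\section{Extending a Basis of Linear Functions}

Let $V$ and $L \supset \F_r$ be as in the previous section.

\begin{lemma}[Carrying]\label{carry}
If a finite or infinite sequence $\{e_j\}$ spans a dense subspace of
$\Hom_{\F_r}(V,L)$, then its $r$-digit products span a dense subspace
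of $C(V,L)$.
\end{lemma}

\begin{proof}
Let $S$ be the closed span of the digit products. We show by induction
on $m$ that $S$ contains every product of $m$ elements of
$\Hom_{\F_r}(V,L)$. For $m = 0$ the product is $f_0$. For $m > 0$ the
product is multilinear and continuous in its factors, so we may assume
that each factor is one of the $e_j$. If no index occurs $r$ or more
times, we have a digit product. Otherwise $r$ of the factors combine
into the single linear function $e_j^r$. This leaves $m-r+1 < m$
factors, and the induction hypothesis applies.

In particular $S$ contains all polynomials in the coordinates, among
them
\begin{equation}\label{indicator}
\prod_{k<n}\bigl(1-(x_k-t_k)^{r-1}\bigr), \qquad t_k \in \F_r.
\end{equation}
This is the characteristic function of the set where $x_k = t_k$ for
all $k<n$. So $S$ contains every function of finitely many
coordinates, and these are dense in $C(V,L)$ by uniform continuity.
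\end{proof}

\begin{theorem}[Digit Principle in Characteristic $p$]\label{main}
The $r$-digit products of any orthonormal basis of $\Hom_{\F_r}(V,L)$
form an orthonormal basis of $C(V,L)$.

In particular, let $K$ be a local field of positive characteristic and
$\F_r$ any subfield of its residue field. Then the $r$-digit products
of any orthonormal basis of $\Hom_{\F_r}(\OO,K)$ form an orthonormal
basis of $C(\OO,K)$.
\end{theorem}

\begin{proof}
Let $\{e_j\}$ be the basis and $\{f_i\}$ its digit products.
Lemma \ref{carry} gives (a). For (b), scale a nontrivial combination
$\sum_{i<r^n} a_if_i$ so that $\max|a_i| = 1$. Its norm is at most 1,
and equals 1 if one of its values is nonzero in the residue field
$\kappa \supset \F_r$ of $L$. So it is enough to show that the reduced
functions $\overline{f}_i \colon V \to \kappa$, for $i<r^n$, are
linearly independent over $\kappa$.

The functions $\overline{e}_0,\dots,\overline{e}_{n-1}$ are linearly
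independent: if $\max|b_j| = 1$ then $\sum b_je_j$ has norm 1, so by
compactness it has a value of absolute value 1. Hence the vectors
$(\overline{e}_j(v))_{j<n}$, for $v \in V$, span $\kappa^n$, and we can
choose $v_0,\dots,v_{n-1} \in V$ making the matrix
$(\overline{e}_j(v_k))$ invertible. The $v_k$ are then a basis of an
$\F_r$-subspace $W \cong \F_r^n$, and the restrictions of
$\overline{e}_0,\dots,\overline{e}_{n-1}$ to $W$ span
$\Hom_{\F_r}(W,\kappa)$.

Apply Lemma \ref{carry} to $W$ and the trivially valued field $\kappa$.
It says that the restrictions of the $r^n$ functions $\overline{f}_i$
span $\Maps(W,\kappa)$. This space has dimension $r^n$, so they are
linearly independent.
\end{proof}

The case $V = \OO$, $L = K$, $r = q$ is \cite[Theorem 1]{conrad}. The
case $q = r^d$ is \cite[Theorem 2]{conrad}, which assumes in addition
that
\begin{equation}\label{kernel}
\bigcap_{j<dn}\Ker(\overline{e}_j)
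\text{ has $\F_r$-codimension $dn$ in $\OO$ for every $n \geq 1$.}
\end{equation}
That assumption supplies finite quotients of the right size. Such
quotients need not exist (see Section \ref{examples}), whereas
subspaces $W$ of the right size always do.

We may also take for $L$ a completed algebraic closure of $K$, with a
basis that is not defined over any discretely valued subfield. Serre's
criterion can fail when the valuation is not discrete, as noted in
\cite[\S 2]{conrad}.

Following a remark of Baker, Conrad also gives a version of the
principle that has no linearity hypothesis and holds in characteristic
0 as well. It follows from the trivially valued case of
Theorem \ref{main}. Since its hypothesis concerns only the reduced
functions, a lifting step is now needed. This is the usual one from
Serre's criterion, and we include it.

\begin{theorem}[Digit Principle in any Characteristic]\label{any}
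Let $K$ be a local field, $Z$ a compact space, and
$e_0,e_1,\ldots \colon Z \to \OO$ continuous functions such that
$$
\varphi \colon Z \to \F^{\NN}, \qquad
\varphi(z) = (\overline{e}_0(z),\overline{e}_1(z),\dots),
$$
is bijective. Then the $q$-digit products $f_i$ of the $e_j$ form an
orthonormal basis of $C(Z,K)$.
\end{theorem}

\begin{proof}
By compactness $\varphi$ is a homeomorphism, and it identifies the
$\overline{e}_j$ with the coordinates on $\F^{\NN}$. These are a basis
of $\Hom_{\F}(\F^{\NN},\F)$, since a continuous linear form vanishes
near 0. By Theorem \ref{main} with $L = \F$, the $\overline{f}_i$ are a
basis of $C(Z,\F)$. Their independence gives (b), as before. Let $\pi$
generate $\mm$. Because the $\overline{f}_i$ span, every continuous
$g \colon Z \to \OO$ has the form $s + \pi g_1$, with $s$ in the span of
the $f_i$ and $g_1 \colon Z \to \OO$ continuous. After $n$ repetitions,
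$g$ is within $|\pi|^n$ of that span. This gives (a).
\end{proof}

In \cite[Theorem 3]{conrad}, $Z = \OO$ has decreasing open subgroups
$H_n$ with intersection 0, and
$(\overline{e}_0,\dots,\overline{e}_{n-1})$ induces a bijection
$\OO/H_n \to \F^n$ for each $n$. Then $\varphi$ is injective, since
$\varphi(x) = \varphi(y)$ puts $x-y$ in every $H_n$. It is surjective,
since its image is dense and compact. So Theorem \ref{any} contains
that result, and by the same reasoning it contains the profinite
version stated after it.

\section{Examples}\label{examples}

We first recover some familiar bases, and then give one for which
(\ref{kernel}) fails.

\medskip
\noindent
{\bf Example.}
Let $K = \F_q((T))$, and write $x = \sum x_kT^k$ for $x \in \OO$. Each
$\ell \in \Hom_{\F_q}(\OO,K)$ equals $\sum \ell(T^k)x_k$, where
$\ell(T^k) \to 0$ and $\|\ell\| = \max|\ell(T^k)|$. So the $x_k$ are an
orthonormal basis of this space. Choose any
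$\theta_0,\theta_1,\ldots \in \mm$ and put
$$
e_j := \sum_{k \geq j} h_{k-j}(\theta_0,\dots,\theta_j)\,x_k,
$$
where $h_m$ is the sum of all monomials of degree $m$ in its
arguments. The operator $A \colon x_j \mapsto e_j$ satisfies
$\|A-1\| \leq |T| < 1$, so it is an isometric automorphism by the
geometric series. Thus the $e_j$ are an orthonormal basis of
$\Hom_{\F_q}(\OO,K)$, and by Theorem \ref{main} their $q$-digit
products are one of $C(\OO,K)$.

If every $\theta_j$ is $T$, then $e_j(T^k) = \binom{k}{j}T^{k-j}$, and
we obtain the hyperdifferential basis of \cite{conrad}. If
$\theta_0 = T$ and the other $\theta_j$ are 0, we obtain Jeong's digit
shifts (see \cite{jeong}). If $\theta_j = T^{q^j}$, then
$\sum_k x_k\theta_i^k = x^{q^i}$, and the classical formula for the
divided differences of a power gives
$$
e_j(x) = \sum_{i=0}^{j}
\frac{x^{q^i}}{\prod_{l \leq j,\ l \neq i}(\theta_i-\theta_l)}.
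$$
This is a polynomial of degree $q^j$. By its definition, $e_j$ vanishes
at the $q^j$ polynomials in $T$ of degree less than $j$ and takes the
value 1 at $T^j$. Hence $e_j = E_j$, and we recover Wagner's theorem.
The description of the $E_j$ as Newton coefficients is known; see
Perkins \cite[\S 2]{perkins}.

\medskip
\noindent
{\bf Example.}
Let $K$ have positive characteristic, let $\F_r$ be a proper subfield
of $\F$, and let $x_k$ now be the coordinates on
$\OO \cong \F_r^{\NN}$. As above, they are an orthonormal basis of
$\Hom_{\F_r}(\OO,K)$. Choose $\alpha \in \F$ outside $\F_r$, and for
$k \geq 0$ put
$$
e_{2k+1} := x_{2k+1} + \alpha x_{2k+2}, \qquad
e_{2k} := x_{2k} + e_{2k+1}.
$$
These are two successive changes of basis, each of the form $1+N$ with
$\|N\| \leq 1$ and $N^2 = 0$. So the $e_j$ are again an orthonormal
basis. They take values in $\F$, so we may identify them with their
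reductions, and they satisfy
\begin{equation}\label{escape}
e_{2k+1}^r = e_{2k+1} + (\alpha^r-\alpha)(e_{2k+2}-e_{2k+3}).
\end{equation}

Suppose that $m$ of the $e_j$ have a common kernel $H$ of codimension
$m$. They are then an $\F$-basis of $\Hom_{\F_r}(\OO/H,\F)$, which is
stable under $r$th powers. By (\ref{escape}), if $e_{2k+1}$ is among
them then so is $e_{2k+3}$. As there are only finitely many, $e_1$
cannot be among them. Therefore (\ref{kernel}) fails for every ordering
of this basis. Its $r$-digit products are nevertheless an orthonormal
basis of $C(\OO,K)$, by Theorem \ref{main}.

\begin{thebibliography}{9}

\bibitem{conrad}
K. Conrad, \emph{The digit principle}, J. Number Theory {\bf 84}
(2000), 230--257; arXiv:math/0002026.

\bibitem{goss}
D. Goss, \emph{Digit permutations revisited}, arXiv:1605.03943.

\bibitem{hukim}
S. Hu and M.-S. Kim, \emph{Spectral zeta functions in positive
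characteristic}, arXiv:2610.35306.

\bibitem{jeong}
S. Jeong, \emph{Cartier operators on fields of positive characteristic
$p$}, arXiv:1509.01650.

\bibitem{kaplansky}
I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations},
Proc. Amer. Math. Soc. {\bf 1} (1950), 356--357.

\bibitem{perkins}
R. B. Perkins, \emph{Explicit formulae for $L$-values in positive
characteristic}, arXiv:1207.1753.

\bibitem{serre}
J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces
de Banach $p$-adiques}, Publ. Math. IH\'ES {\bf 12} (1962), 69--85.

\bibitem{cia}
J.-P. Serre, \emph{A Course in Arithmetic}, Springer-Verlag, New York,
1973.

\bibitem{wagner}
C. G. Wagner, \emph{Interpolation series for continuous functions on
$\pi$-adic completions of $GF(q,x)$}, Acta Arith. {\bf 17} (1971),
389--406.

\end{thebibliography}

\end{document}
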